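\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Rq}{Remark}
\newtheorem{Assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}_{\beta}(\R^d)}
\newcommand{\PPP}{\mathcal{P}(\R^d)}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\del}{\frac{\delta}{\delta m}}
\newcommand{\dell}{\frac{\delta^2}{\delta m^2}}
\newcommand{\muu}{\overline{\mu}}
\newcommand{\x}{\bm{x}}
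\newcommand{\y}{\bm{y}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\ZZ}{\bm{Z}}
\newcommand{\bS}{\bm{S}}

\begin{document}

\title[Weak propagation of chaos with stable noise]{Weak propagation of chaos for stable-driven McKean-Vlasov SDEs: a short proof with sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cavallazzi's quantitative weak propagation of chaos theorem. It concerns McKean-Vlasov equations with an additive rotationally invariant $\alpha$-stable noise, $\alpha\in(1,2)$, and a bounded drift which may depend nonlinearly on the law. The original proof requires a regularity theory for a Kolmogorov equation on the space of measures. We compare the particles directly with independent ones by Duhamel's formula, and we apply Gronwall's lemma to two classes of functions with small finite differences. The argument needs no H\"older continuity of the drift. It also improves the two rates of the theorem to $N^{-(1-1/\alpha)}$ and $N^{-1}$, which are optimal.
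\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T>0$ and let $Z$ be a rotationally invariant $\alpha$-stable process on $\R^d$, where $\alpha\in(1,2)$. This paper deals with the approximation of the McKean-Vlasov stochastic differential equation (SDE)
\begin{equation}\label{MKV}
dX_t=b(t,X_t,\mu_t)\,dt+dZ_t,\qquad \mu_t:=[X_t],\qquad t\in[0,T],
\end{equation}
by the particle system $\X_t=(X^{1,N}_t,\dots,X^{N,N}_t)$ which solves
\begin{equation}\label{particles}
dX^{i,N}_t=b(t,X^{i,N}_t,\muu^N_t)\,dt+dZ^i_t,\qquad \muu^N_t:=\frac1N\sum_{j=1}^N\delta_{X^{j,N}_t},\qquad [\X_0]=\mu_0^{\otimes N}.
\end{equation}
Here $[\xi]$ is the law of $\xi$, and $Z^1,\dots,Z^N$ are independent copies of $Z$, independent of $\X_0$. Given a function $\phi$ of a probability measure, the problem is to estimate, in terms of $N$, the mean error $\E|\phi(\muu^N_T)-\phi(\mu_T)|$ and the bias $|\E\phi(\muu^N_T)-\phi(\mu_T)|$.

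\medskip
For Brownian noise, the classical tool in propagation of chaos is the coupling of Sznitman \cite{Sznitman}. A bias of order $N^{-1}$ is usually obtained by differentiating the limiting flow with respect to its initial law, as in Mischler, Mouhot and Wennberg \cite{MMW}, Chassagneux, Szpruch and Tse \cite{CST} and, for H\"older coefficients, Chaudru de Raynal and Frikha \cite{CdRF}. Sharp rates in relative entropy are due to Lacker \cite{Lacker} for pairwise interactions, and to Arnese and Lacker \cite{AL} for smooth non-pairwise ones.

\medskip
For L\'evy noise and Lipschitz coefficients, coupling still applies, see Jourdain, M\'el\'eard and Woyczynski \cite{JMW}. Stable noise with a bounded H\"older drift was treated by Cavallazzi \cite{Cav}. His main result, \cite[Theorem 5]{Cav}, bounds the mean error by $CN^{-(1-1/\beta)}$ plus an initial data term, for $\beta\in(1,\alpha)$. It bounds the bias by $CN^{-\gamma}$, where $\gamma\le1$ is limited by $2\alpha-2$ and by the H\"older exponents of $b$ and $\phi$. To our knowledge, no other proof of this theorem has appeared. Most of the work in \cite{Cav} consists in differentiating the transition density of \eqref{MKV} with respect to the initial law, and in proving H\"older bounds on these derivatives in every variable, uniformly along a Picard scheme. This gives a classical solution to a backward Kolmogorov equation on the space of measures, which is then evaluated along $\muu^N_t$.

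\medskip
Our purpose is to prove this theorem, in a stronger form, without any of these steps. The flow $(\mu_t)_t$ stays fixed throughout. Let $P_{s,t}$ be the transition kernel of the linear SDE with drift $b(t,\cdot,\mu_t)$, and let $Q_{s,t}:=P_{s,t}^{\otimes N}$. For a function $F$ of the $N$ particles, Duhamel's formula reads
\begin{equation}\label{duhamel_intro}
\E F(\X_t)-\mu_t^{\otimes N}(F)=\int_0^t\sum_{i=1}^N\E\big[(\Delta^i_s\cdot\nabla_iQ_{s,t}F)(\X_s)\big]\,ds,
\end{equation}
where $\Delta^i_s$ is the difference between the drift of particle $i$ and the limiting drift. The right-hand side involves the unknown law of $\X_s$. We therefore look for classes of functions $F$ for which the integrand is controlled by functions of the same class, so that Gronwall's lemma applies.

Two such classes are enough. First, we take $F=h^2$, where $h$ may depend arbitrarily on one particle, changes by at most $1/N$ when any other particle is moved, and is of size $N^{-1/2}$ for independent particles. We find that $h$ is of the same size for interacting particles. This applies to $\Delta^i_s$. Second, we take $F$ with first differences of order $N^{-1}$ and mixed second differences of order $N^{-2}$. By the first step, we may average $\nabla_iQ_{s,t}F$ over the particles other than $i$, at a total cost of order $N^{-1}$. After this averaging, the sum in \eqref{duhamel_intro} is again a function of the second class, and its mean for independent particles is of order $N^{-1}$.

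\medskip
Several ingredients come from earlier work. The closest is that of Huang, Yang and Yuan \cite[Theorem 2.1]{HYY}, who use \eqref{duhamel_intro} and the gradient estimate for $P_{s,t}$ to obtain total variation bounds for pairwise interactions with L\'evy noise. There, the size of $\Delta^i_s$ is an input, which is estimated separately. Bencheikh and Jourdain \cite{BJ} use the linear Kolmogorov equation to bound the bias for smooth diffusions interacting through moments. Functions of all $N$ particles are propagated by the backward equation of the interacting system in Haji-Ali, Hoel and Tempone \cite{HHT} and in Bresch, Duerinckx and Jabin \cite{BDJ}. Duerinckx \cite{Due} measures chaos by iterated differences in the initial positions. The two appendices contain standard arguments, namely the telescoping sum of Jourdain and Tse \cite{JT} and a perturbation series as in Bogdan and Jakubowski \cite{BoJa} or \cite[Appendix B]{Cav}. What we add is the two-step argument that closes \eqref{duhamel_intro}.

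\medskip
The theorem is stated and discussed in Section \ref{sec_overview}. Section \ref{sec_decoupled} sets up \eqref{duhamel_intro}, and Section \ref{sec_core} contains the two Gronwall arguments. The theorem is deduced in Section \ref{sec_proof}. Appendix \ref{app_measure} is about empirical measures of independent variables, and Appendix \ref{app_linear} is about linear SDEs. No result of \cite{Cav} is used. Apart from textbook facts, we quote only the two-sided bound \eqref{stable_density} on the stable density and weak existence for SDEs with a bounded continuous drift.

\medskip
\textbf{Notations}
\begin{enumerate}
\item[-] $\PPP$ is the set of probability measures on $\R^d$, with the weak topology. $\PP$ is the subset of those with a finite moment of order $\beta$, with the Wasserstein distance $W_\beta$. We write $m(f):=\int f\,dm$, $M_1(m):=\int|x|\,dm(x)$ and $\|m-m'\|_{TV}:=\sup_{|f|\le1}|m(f)-m'(f)|$.
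\item[-] $\GG$ is the set of real Borel functions of at most linear growth, on $\R^d$ or on a power of $\R^d$.
\item[-] $S_tf(x):=\E f(x+Z_t)$ is the stable semigroup.
\item[-] For $\x=(x_1,\dots,x_N)\in(\R^d)^N$, we set $\muu^N_{\x}:=\frac1N\sum_j\delta_{x_j}$. The gradient in $x_j$ is $\nabla_j$ and, for $v\in\R^d$,
\[
D^v_jF(\x):=F(x_1,\dots,x_{j-1},v,x_{j+1},\dots,x_N)-F(\x).
\]
\item[-] $\Pi^i_tF(\x):=\int F(\x)\prod_{j\ne i}d\mu_t(x_j)$. This is a function of $x_i$ alone.
\item[-] Unless otherwise stated, $C$ is a constant which depends only on $d$, $\alpha$, $T$ and the bound $K$ of Assumption \ref{A}, and which is non-decreasing in $T$. Its value is not the same at each occurrence.
\end{enumerate}

\section{Overview of the main result and comments}\label{sec_overview}

We normalize the L\'evy measure of $Z$ as $|z|^{-d-\alpha}dz$. We fix $\beta\in(1,\alpha)$ and $\mu_0\in\PP$. The linear derivatives $\del$ and $\dell$ are recalled in Appendix \ref{app_measure}.

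\begin{Assumption}\label{A}
The drift $b:[0,T]\times\R^d\times\PPP\to\R^d$ is continuous, and $b(t,x,\cdot)$ has two linear derivatives for each $(t,x)$. The functions $b$, $\del b$ and $\dell b$ are bounded by a constant $K$.
\end{Assumption}

This is \cite[Assumption 2]{Cav} with its three H\"older conditions removed. From now on, $X$ and $\X$ are arbitrary weak solutions to \eqref{MKV} and \eqref{particles}. We do not need their uniqueness, for which we refer to \cite{FKM,Cav} in the H\"older case. Since $b$ is bounded and $\beta<\alpha$, each $\mu_t$ lies in $\PP$. The test functions are those of \cite{Cav}.

\begin{Def}
Let $\delta\in(0,1]$ and $L>0$. A continuous function $\phi:\PP\to\R$ belongs to $\CC^{(2,\delta)}_L(\PP)$ if it has two linear derivatives and if, for all $m\in\PP$ and $v,v',w,w'\in\R^d$,
\begin{align*}
\Big|\del\phi(m)(v)-\del\phi(m)(v')\Big|&\le L|v-v'|^\delta,\\
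\Big|\dell\phi(m)(v,w)-\dell\phi(m)(v',w')\Big|&\le L\big(|v-v'|^\delta+|w-w'|^\delta\big).
\end{align*}
\end{Def}

\begin{Thm}[Quantitative weak propagation of chaos]\label{main}
Let Assumption \ref{A} hold. There is a constant $C=C(d,\alpha,K,T)$, non-decreasing in $T$, with the following property. For every $\delta\in(0,1]$, $L>0$, $\phi\in\CC^{(2,\delta)}_L(\PP)$ and $N\ge1$,
\begin{align}
\E|\phi(\muu^N_T)-\phi(\mu_T)|&\le CL\,T^{\frac{\delta-1}{\alpha}}\,\E W_1(\muu^N_0,\mu_0)+\frac{CL}{N^{1-\frac1\alpha}},\label{main1}\\
|\E\phi(\muu^N_T)-\phi(\mu_T)|&\le\frac{CL\,(1+M_1(\mu_0))}{N}.\label{main2}
\end{align}
In addition,
\begin{equation}\label{main3}
\sup_{t\in[0,T]}\Big(\big\|[X^{1,N}_t]-\mu_t\big\|_{TV}+W_1\big([X^{1,N}_t],\mu_t\big)\Big)\le\frac CN.
\end{equation}
\end{Thm}

\begin{Rq}[Comparison with \cite{Cav}]
Theorem \ref{main} contains \cite[Theorem 5]{Cav}, including the dependence of the constants.
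\begin{enumerate}
\item The first estimate there is \eqref{main1} with the slower rate $N^{-(1-1/\beta)}$. In both statements the constant does not depend on $\mu_0$.
\item The second estimate there bounds the bias by $C'T^{(\delta-1)/\alpha}N^{-\gamma}$ for certain $\gamma\le1$. It follows from \eqref{main2} with $C':=CL(1+M_1(\mu_0))T^{(1-\delta)/\alpha}$, which is non-decreasing in $T$.
\item The by-product \eqref{main3} improves the total variation bounds of \cite[Theorem 6]{Cav}, where the rate uniform on $[0,T]$ is $N^{1-\alpha}$.
\end{enumerate}
The pointwise density bounds of \cite{Cav} and its results on the Kolmogorov equation are separate statements, which we neither use nor reprove.
\end{Rq}

\begin{Rq}[Optimality]
Take $d=1$, $b=0$ and $\mu_0=\delta_0$. For $\phi(m)=\int x\,dm(x)$, the mean error equals $N^{\frac1\alpha-1}\E|Z_T|$ by stability. For $\phi(m)=m(\sin)^2$, the bias equals $N^{-1}\E\sin^2(Z_T)$. Both functions belong to $\CC^{(2,1)}_2(\mathcal P_\beta(\R))$, so the powers of $N$ in \eqref{main1} and \eqref{main2} cannot be improved.
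\end{Rq}

\section{Comparison with the decoupled system}\label{sec_decoupled}

For $s\in[0,T)$ and $x\in\R^d$, consider the decoupled SDE
\begin{equation}\label{decoupled}
dY_t=b(t,Y_t,\mu_t)\,dt+dZ_t,\quad t\in[s,T],\qquad Y_s=x.
\end{equation}
Its drift is bounded and continuous, so it has a weak solution: the Euler approximations are tight and their limit points are solutions (see also \cite{Stroock}). We choose a solution and call $P_{s,t}(x,\cdot)$ the law of $Y_t$. We set $Q_{s,t}:=P_{s,t}^{\otimes N}$. We write $Q^j_{s,t}$ for the same product with its $j$-th factor replaced by $S_{t-s}$. Finally, let
\[
\Delta^i_t(\x):=b(t,x_i,\muu^N_{\x})-b(t,x_i,\mu_t),\qquad \EE_t(F):=\E F(\X_t)-\mu_t^{\otimes N}(F).
\]
Note that $\EE_0=0$.

\begin{Prop}\label{prop_duhamel}
Let $0\le s<t\le T$. Then $P_{s,t}$ is a Markov kernel and $\mu_sP_{s,t}=\mu_t$. For $f\in\GG$ on $\R^d$, the function $P_{s,t}f$ is of class $\CC^1$ and
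\begin{equation}\label{gradP}
|\nabla P_{s,t}f|\le C(t-s)^{-\frac1\alpha}S_{t-s}|f|.
\end{equation}
For $F\in\GG$ on $(\R^d)^N$, we have
\begin{equation}\label{duhamel}
\EE_t(F)=\int_0^t\sum_{j=1}^N\E\big[(\Delta^j_s\cdot\nabla_jQ_{s,t}F)(\X_s)\big]\,ds
\end{equation}
and, for every $j$ and every $v\in\R^d$,
\begin{equation}\label{gradQ}
|\nabla_jQ_{s,t}F|\le C(t-s)^{-\frac1\alpha}\min\big\{Q^j_{s,t}|F|,\ Q^j_{s,t}|D^v_jF|\big\}.
\end{equation}
\end{Prop}

\begin{proof}
Apply Lemma \ref{lem_linear} of Appendix \ref{app_linear} to $f$, with $n=1$ and $B_r=b(r,\cdot,\mu_r)$. For a solution to \eqref{decoupled}, the integral in \eqref{linear_identity} vanishes, so $u_s=P_{s,t}f$. This gives the regularity of $P_{s,t}f$, hence the measurability of the kernel, and \eqref{gradP}. The integral also vanishes for the process $X$, so $\mu_t(f)=\mu_s(P_{s,t}f)$.

Next, apply the lemma to $F$, with $n=N$ and $B_r(\x)=(b(r,x_j,\mu_r))_{j\le N}$. Taking $N$ independent solutions to \eqref{decoupled} in \eqref{linear_identity} shows that $u_s=Q_{s,t}F$. Taking the process $\X$ on $[0,t]$ then gives \eqref{duhamel}, because $\mu_0^{\otimes N}Q_{0,t}=\mu_t^{\otimes N}$. The constant of the lemma is not used when $n=N$.

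The first bound in \eqref{gradQ} is \eqref{gradP} for $f(y_j)=\int F(\y)\prod_{k\ne j}P_{s,t}(x_k,dy_k)$. Since $F+D^v_jF$ does not depend on the $j$-th variable, we have $\nabla_jQ_{s,t}F=-\nabla_jQ_{s,t}D^v_jF$. The second bound thus follows from the first.
\end{proof}

The next lemma collects all that we need to know about the interaction.

\begin{Lem}\label{lem_delta}
For $t\in[0,T]$, $v,w\in\R^d$ and distinct indices $i,j,k$,
\begin{equation}\label{delta}
|\Delta^i_t|\le C,\qquad|D^v_j\Delta^i_t|\le\frac CN,\qquad|D^w_kD^v_j\Delta^i_t|\le\frac C{N^2},\qquad|\Pi^i_t\Delta^i_t|\le\frac CN.
\end{equation}
\end{Lem}

\begin{proof}
The first bound is clear. Fix $t$ and $x_i$, and let $\psi$ be a component of $b(t,x_i,\cdot)$. It satisfies the hypothesis of Lemma \ref{lem_static} of Appendix \ref{app_measure} with $\delta=0$ and $L=2K$. The second and third bounds therefore follow from \eqref{static1}. For the last one, take the expectation in \eqref{static2} with $m_i=\delta_{x_i}$ and $m_j=\mu_t$ for $j\ne i$. This gives $|\E\psi(\muu^N_{\Y})-\psi(\overline m)|\le2K/N$, where $\overline m=\mu_t+\frac1N(\delta_{x_i}-\mu_t)$. Moreover $|\psi(\overline m)-\psi(\mu_t)|\le2K/N$, since $|\del\psi|\le K$.
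\end{proof}

\section{Error bounds for functions of the \texorpdfstring{$N$}{N} particles}\label{sec_core}

We use Gronwall's lemma in the following form. If $a:[0,T]\to[0,\infty)$ is bounded, then
\begin{equation}\label{gronwall}
a(t)\le\frac CN+C\int_0^t(t-s)^{-\frac1\alpha}a(s)\,ds\ \text{ for all }t\qquad\Longrightarrow\qquad\sup_{t\le T}a(t)\le\frac{2Ce^{\lambda T}}N,
\end{equation}
where $\lambda$ is defined by $C\int_0^\infty r^{-1/\alpha}e^{-\lambda r}dr=\frac12$. Indeed, $A:=\sup_te^{-\lambda t}a(t)$ satisfies $A\le C/N+A/2$. The integral may be read as an upper integral, so $a$ need not be measurable.

\subsection{Mean square estimate with one tagged particle}

Let $\HH^i_t$ be the set of Borel functions $h:(\R^d)^N\to[0,\infty)$ which satisfy, everywhere,
\[
|D^v_jh|\le\frac1N\quad\text{for all }j\ne i\text{ and }v\in\R^d,\qquad\text{and}\qquad\Pi^i_t(h^2)\le\frac1N.
\]
Such a function is bounded by $2$. Indeed, for fixed $x_i$, its oscillation and its infimum are both at most $1$.

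Here is how these functions arise. Let $g$ be bounded, Borel and $\R^d$-valued, and let $A>0$. Then
\begin{equation}\label{criterion}
|\Pi^i_tg|\le\frac AN\quad\text{and}\quad|D^v_jg|\le\frac AN\ \text{ for all }j\ne i,\ v\in\R^d\qquad\Longrightarrow\qquad\frac{|g|}A\in\HH^i_t.
\end{equation}
This is the usual variance bound for bounded differences. For fixed $x_i$, reveal the other variables one at a time under $\mu_t^{\otimes(N-1)}$. Then $g-\Pi^i_tg$ is a sum of $N-1$ orthogonal martingale increments, each bounded by $A/N$. Hence $\Pi^i_t(|g|^2)\le A^2/N^2+(N-1)A^2/N^2=A^2/N$.

In particular, \eqref{delta} and \eqref{criterion} give
\begin{equation}\label{deltaH}
|\Delta^i_t|/C\in\HH^i_t.
\end{equation}

\begin{Prop}\label{prop_square}
For all $t\in[0,T]$, $i\le N$ and $h\in\HH^i_t$, we have $\E h^2(\X_t)\le C/N$.
\end{Prop}

\begin{proof}
Let $a(t)\le4$ be the supremum of $\E h^2(\X_t)$ over all $i$ and all $h\in\HH^i_t$. Fix such $i$ and $h$, fix $s<t$, and set
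\[
h_0:=\big(Q_{s,t}(h^2)\big)^{\frac12},\qquad h_j:=\big(Q^j_{s,t}(h^2)\big)^{\frac12},\quad1\le j\le N.
\]

\textbf{Step 1: Stability of the class.} We claim that
\begin{equation}\label{stability}
h_0\in\HH^i_s,\qquad h_i\in\HH^i_s,\qquad h_j\le h_0+\frac1N\quad\text{for }j\ne i.
\end{equation}
The value of each of these functions at $\x$ is of the form $\|h(\Y)\|_{L^2}$, where $\Y$ has independent coordinates. Suppose that we change the law of a single coordinate $Y_j$, with $j\ne i$. We can do so while keeping the other coordinates. Then $h(\Y)$ changes by at most $1/N$, and so does its $L^2$ norm. This proves the last inequality in \eqref{stability}, and also that $|D^v_jh_0|$ and $|D^v_jh_i|$ are at most $1/N$. Finally, since $\mu_sP_{s,t}=\mu_t$,
\[
\Pi^i_s(h_0^2)=P_{s,t}\big[\Pi^i_t(h^2)\big]\le\frac1N,\qquad\Pi^i_s(h_i^2)=S_{t-s}\big[\Pi^i_t(h^2)\big]\le\frac1N.
\]

\textbf{Step 2: Gronwall argument.} For $j\ne i$, we have $|D^v_j(h^2)|\le\frac1N(2h+\frac1N)$, and $Q^j_{s,t}h\le h_j\le h_0+\frac1N$. The two bounds in \eqref{gradQ} therefore give
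\[
|\nabla_iQ_{s,t}(h^2)|\le C(t-s)^{-\frac1\alpha}h_i^2,\qquad|\nabla_jQ_{s,t}(h^2)|\le\frac CN(t-s)^{-\frac1\alpha}\Big(h_0+\frac1N\Big)\quad\text{for }j\ne i.
\]
By \eqref{stability} and \eqref{deltaH}, the random variables $h_0(\X_s)$, $h_i(\X_s)$ and $|\Delta^j_s(\X_s)|$ all have second moment at most $Ca(s)$. We use $|\Delta^i_s|\le C$ for the term $j=i$, and the Cauchy-Schwarz inequality for the other terms. This yields
\[
\sum_{j=1}^N\E\big|(\Delta^j_s\cdot\nabla_jQ_{s,t}(h^2))(\X_s)\big|\le C(t-s)^{-\frac1\alpha}\Big(a(s)+\frac1{N^2}\Big).
\]
Insert this in \eqref{duhamel} with $F=h^2$, and recall that $\mu_t^{\otimes N}(h^2)\le1/N$. Taking the supremum over $i$ and $h$, we obtain the hypothesis of \eqref{gronwall}.
\end{proof}

\subsection{Weak error for functions with small differences}

Let $\FF_1$ be the set of Borel functions $F:(\R^d)^N\to\R$ such that, for all $i$, $v$ and $\x$,
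\[
|D^v_iF(\x)|\le\frac{1+|v-x_i|}N.
\]
These functions belong to $\GG$. Let $\FF_2$ be the set of $F\in\FF_1$ which also satisfy, for all $j\ne i$ and all $v$, $w$ and $\x$,
\[
|D^w_jD^v_iF(\x)|\le\frac{1+|v-x_i|}{N^2}.
\]

\begin{Prop}\label{prop_weak}
For all $t\in[0,T]$,
\begin{equation}\label{weak}
\sup_{F\in\FF_1}|\EE_t(F)|\le\frac C{\sqrt N},\qquad\sup_{F\in\FF_2}|\EE_t(F)|\le\frac CN.
\end{equation}
\end{Prop}

\begin{proof}
\textbf{Step 1: The class $\bm{\FF_1}$.} Fix $t>0$ and $F\in\FF_1$, and set $g^i_s:=N(t-s)^{\frac1\alpha}\nabla_iQ_{s,t}F$ for $s<t$. Then \eqref{duhamel} becomes
\begin{equation}\label{duhamel_g}
\EE_t(F)=\int_0^t(t-s)^{-\frac1\alpha}\,\frac1N\sum_{i=1}^N\E\big[(\Delta^i_s\cdot g^i_s)(\X_s)\big]\,ds.
\end{equation}
The second bound in \eqref{gradQ}, taken at the point $\x$ with $v=x_i$, gives
\begin{equation}\label{g_bound}
|g^i_s(\x)|\le C(1+\E|Z_{t-s}|)\le C.
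\end{equation}
By \eqref{deltaH} and Proposition \ref{prop_square}, $\E|\Delta^i_s(\X_s)|^2\le C/N$. The first estimate in \eqref{weak} follows. In particular, $e(t):=\sup_{F\in\FF_2}|\EE_t(F)|$ is bounded on $[0,T]$.

\textbf{Step 2: Averaging the gradient.} Let now $F\in\FF_2$, $j\ne i$ and $w\in\R^d$. Since $Q_{s,t}$ is a product of Markov kernels,
\[
D^w_jQ_{s,t}F=Q_{s,t}\widetilde F,\qquad\text{where}\quad\widetilde F(\y):=\int_{\R^d}D^z_jF(\y)\,P_{s,t}(w,dz).
\]
The function $\widetilde F$ belongs to $\GG$ and satisfies $|D^v_i\widetilde F(\y)|\le(1+|v-y_i|)/N^2$, because differences in distinct variables commute. Repeating the proof of \eqref{g_bound} with $\widetilde F$ in place of $F$, we get
\[
|D^w_jg^i_s|=N(t-s)^{\frac1\alpha}|\nabla_iQ_{s,t}\widetilde F|\le\frac CN.
\]
By \eqref{criterion}, it follows that $|g^i_s-\Pi^i_sg^i_s|/C\in\HH^i_s$. Proposition \ref{prop_square} and the Cauchy-Schwarz inequality then give
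\begin{equation}\label{averaging}
\E\big|\big(\Delta^i_s\cdot(g^i_s-\Pi^i_sg^i_s)\big)(\X_s)\big|\le\frac CN.
\end{equation}

\textbf{Step 3: Gronwall argument.} What is left of the integrand in \eqref{duhamel_g} is the expectation of $G(\X_s)$, where
\[
G:=\frac1N\sum_{i=1}^NG^i,\qquad G^i:=\Delta^i_s\cdot\Pi^i_sg^i_s.
\]
The factor $\Pi^i_sg^i_s$ is bounded by $C$ and depends only on $x_i$. Hence $G^i$ satisfies the four bounds \eqref{delta} at time $s$, just as $\Delta^i_s$ does. We sum them over $i$, treating the terms $i=j$ and $i=k$ separately. For $j\ne k$, we obtain
\[
|D^v_jG|\le\frac1N\Big(2C+N\frac CN\Big),\qquad|D^w_kD^v_jG|\le\frac1N\Big(\frac{4C}N+N\frac C{N^2}\Big),\qquad|\mu_s^{\otimes N}(G)|\le\frac CN.
\]
Thus $G/C\in\FF_2$ for a larger $C$, and $|\E G(\X_s)|\le Ce(s)+C/N$. Together with \eqref{duhamel_g} and \eqref{averaging}, this shows that
\[
e(t)\le\frac CN+C\int_0^t(t-s)^{-\frac1\alpha}e(s)\,ds.
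\]
The second estimate in \eqref{weak} now follows from \eqref{gronwall}.
\end{proof}

\section{Quantitative weak propagation of chaos}\label{sec_proof}

We now prove Theorem \ref{main}. Proposition \ref{prop_weak} reduces it to estimates for independent particles. By homogeneity we may assume that $L=1$. Set $F(\x):=\phi(\muu^N_{\x})$. Since $r^\delta\le1+r$ for $r\ge0$, the bounds \eqref{static1} show that $F\in\FF_1$ and $F/2\in\FF_2$.

\medskip
\noindent\textbf{Proof of \eqref{main2}.} By Proposition \ref{prop_weak}, $|\E\phi(\muu^N_T)-\mu_T^{\otimes N}(F)|\le C/N$. Taking the expectation in \eqref{static2} with $m_1=\dots=m_N=\mu_T$, we get
\[
|\mu_T^{\otimes N}(F)-\phi(\mu_T)|\le\frac1N\iint|y-v|^\delta\,d\mu_T(y)\,d\mu_T(v)\le\frac{1+2M_1(\mu_T)}N.
\]
It remains to note that $M_1(\mu_T)\le M_1(\mu_0)+KT+\E|Z_T|$.

\medskip
\noindent\textbf{Proof of \eqref{main1}.} The function $H:=|F-\phi(\mu_T)|$ also belongs to $\FF_1$. By Proposition \ref{prop_weak},
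\begin{equation}\label{reduction}
\E|\phi(\muu^N_T)-\phi(\mu_T)|\le\mu_T^{\otimes N}(H)+\frac C{\sqrt N}=\E\big[Q_{0,T}H(\X_0)\big]+\frac C{\sqrt N}.
\end{equation}
Fix $\x$, and let $Y_1,\dots,Y_N$ be independent with laws $m_k:=P_{0,T}(x_k,\cdot)$. The average of these laws is $\overline m=\muu^N_{\x}P_{0,T}$, and
\[
Q_{0,T}H(\x)\le|\phi(\overline m)-\phi(\mu_T)|+\E|\phi(\muu^N_{\Y})-\phi(\overline m)|=:I_1+I_2.
\]

For $I_1$, let $f_\lambda:=\del\phi(\lambda\overline m+(1-\lambda)\mu_T)$. Since $\mu_T=\mu_0P_{0,T}$,
\[
\phi(\overline m)-\phi(\mu_T)=\int_0^1(\muu^N_{\x}-\mu_0)(P_{0,T}f_\lambda)\,d\lambda.
\]
Applying \eqref{gradP} to $f_\lambda-f_\lambda(x)$ at the point $x$, we find
\[
|\nabla P_{0,T}f_\lambda(x)|\le CT^{-\frac1\alpha}\,\E|Z_T|^\delta\le CT^{\frac{\delta-1}\alpha}.
\]
Hence $I_1\le CT^{\frac{\delta-1}\alpha}W_1(\muu^N_{\x},\mu_0)$.

For $I_2$, we use \eqref{static2} and its notations. We have $\zeta_k\le1+|Y_k-x_k|+\E|Y_k-x_k|$, and $|Y_k-x_k|$ is stochastically dominated by $KT+|Z_T|$. By \eqref{stable_density}, it follows that $\P(\zeta_k>r)\le Cr^{-\alpha}$ for all $r>0$, uniformly in $\x$. Integrating this tail bound gives, for all $R>0$,
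\[
\E\zeta_k\le C,\qquad\E\big[\zeta_k^2\1_{\zeta_k\le R}\big]\le CR^{2-\alpha},\qquad\E\big[\zeta_k\1_{\zeta_k>R}\big]\le CR^{1-\alpha}.
\]
Split the martingale increment $\chi_k$ into $\chi_k\1_{\zeta_k\le R}$ and $\chi_k\1_{\zeta_k>R}$, and center each part given $Y_1,\dots,Y_{k-1}$. The first parts are then orthogonal in $L^2$. Since $|\chi_k|\le\zeta_k$, the choice $R=N^{1/\alpha}$ gives
\[
\E\Big|\sum_{k=1}^N\chi_k\Big|\le\big(CNR^{2-\alpha}\big)^{\frac12}+2CNR^{1-\alpha}\le CN^{\frac1\alpha}.
\]
Therefore $I_2\le CN^{\frac1\alpha-1}+C/N$. We insert the bounds on $I_1$ and $I_2$ in \eqref{reduction}. Since $1-\frac1\alpha<\frac12$, this proves \eqref{main1}.

\medskip
\noindent\textbf{Proof of \eqref{main3}.} Lemma \ref{lem_linear}, with $B$ the drift of \eqref{particles}, shows that all weak solutions to \eqref{particles} have the same law at time $t$. Permuting the particles gives another solution, so all the $X^{i,N}_t$ have the same law. Let $f$ be a Borel function which is either $1$-Lipschitz or bounded by $\frac12$. Then $\x\mapsto\muu^N_{\x}(f)$ belongs to $\FF_2$, and Proposition \ref{prop_weak} gives $|\E f(X^{1,N}_t)-\mu_t(f)|\le C/N$. Taking the supremum over $f$, with the Kantorovich-Rubinstein duality for $W_1$, completes the proof of Theorem \ref{main}.\qed

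\appendix

\section{Functions of an empirical measure}\label{app_measure}

\begin{Def}[Linear derivative]
A linear derivative of $\psi:\PP\to\R$ is a continuous function $\del\psi:\PP\times\R^d\to\R$ such that $\del\psi(m)(v)=O(1+|v|^\beta)$, uniformly for $m$ in compact sets, and
\[
\psi(m')-\psi(m)=\int_0^1\int_{\R^d}\del\psi\big(m+\lambda(m'-m)\big)(v)\,d(m'-m)(v)\,d\lambda
\]
for all $m,m'\in\PP$. The second derivative $\dell\psi(m)(v,\cdot)$ is a linear derivative of $m\mapsto\del\psi(m)(v)$. On $\PPP$, the definition is the same with $\beta=0$.
\end{Def}

The second part of the following lemma uses the decomposition of \cite{JT}.

\begin{Lem}\label{lem_static}
Let $\delta\in[0,1]$ and $L\ge0$, with the convention $0^0=1$. Let $\psi:\PP\to\R$ have two linear derivatives such that, for all $m,v,v',w$,
\[
\max\Big\{\Big|\del\psi(m)(v)-\del\psi(m)(v')\Big|,\ \Big|\dell\psi(m)(v,w)-\dell\psi(m)(v',w)\Big|\Big\}\le L|v-v'|^\delta.
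\]
\begin{itemize}
\item The function $F(\x):=\psi(\muu^N_{\x})$ satisfies, for $j\ne i$,
\begin{equation}\label{static1}
|D^v_iF(\x)|\le\frac{L|v-x_i|^\delta}N,\qquad|D^w_jD^v_iF(\x)|\le\frac{2L|v-x_i|^\delta}{N^2}.
\end{equation}
\item Let $Y_1,\dots,Y_N$ be independent with laws $m_1,\dots,m_N\in\PP$. Set $\overline m:=\frac1N\sum_km_k$ and $\zeta_k:=L\int|Y_k-v|^\delta\,dm_k(v)$. There are martingale increments $\chi_k$, for the filtration generated by $(Y_k)_k$, such that $|\chi_k|\le\zeta_k$ and
\begin{equation}\label{static2}
\Big|\psi(\muu^N_{\Y})-\psi(\overline m)-\frac1N\sum_{k=1}^N\chi_k\Big|\le\frac1{N^2}\sum_{k=1}^N\zeta_k.
\end{equation}
\end{itemize}
\end{Lem}

\begin{proof}
Let $J(m;v,v'):=\del\psi(m)(v)-\del\psi(m)(v')$. The hypothesis and the definition of $\dell\psi$ give
\begin{equation}\label{J}
|J(m;v,v')|\le L|v-v'|^\delta,\qquad|J(m;v,v')-J(m';v,v')|\le L|v-v'|^\delta\|m-m'\|_{TV}.
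\end{equation}
If $m$, $\sigma$ and $m+\frac1N(\delta_v-\sigma)$ belong to $\PP$, then
\begin{equation}\label{increment}
\psi\big(m+\tfrac1N(\delta_v-\sigma)\big)-\psi(m)=\frac1N\int_0^1\int_{\R^d}J\big(m+\tfrac\lambda N(\delta_v-\sigma);v,v'\big)\,d\sigma(v')\,d\lambda.
\end{equation}

\noindent\textbf{Proof of \eqref{static1}.} For $m=\muu^N_{\x}$ and $\sigma=\delta_{x_i}$, the left-hand side of \eqref{increment} is $D^v_iF(\x)$. Replacing $x_j$ by $w$ moves $m$ by at most $2/N$ in total variation. Both bounds thus follow from \eqref{J}.

\noindent\textbf{Proof of \eqref{static2}.} Let $\nu_k:=\frac1N\big(\sum_{l\le k}\delta_{Y_l}+\sum_{l>k}m_l\big)$, so that $\nu_0=\overline m$ and $\nu_N=\muu^N_{\Y}$. Define
\[
\chi_k:=\int_{\R^d}J(\nu_{k-1};Y_k,v')\,dm_k(v').
\]
Then $|\chi_k|\le\zeta_k$. Since $J$ is antisymmetric in $(v,v')$, the variable $\chi_k$ is centered given $Y_1,\dots,Y_{k-1}$. By \eqref{J} and \eqref{increment} with $m=\nu_{k-1}$, $v=Y_k$ and $\sigma=m_k$,
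\[
\Big|\psi(\nu_k)-\psi(\nu_{k-1})-\frac{\chi_k}N\Big|\le\frac{\zeta_k}N\int_0^1\frac{2\lambda}N\,d\lambda=\frac{\zeta_k}{N^2}.
\]
Summing over $k$ gives \eqref{static2}.
\end{proof}

\section{Duhamel formula for stable-driven SDEs}\label{app_linear}

The density $q_t$ of $Z_t$ satisfies, for some $c=c(d,\alpha)$, the classical estimates \cite{BG}
\begin{equation}\label{stable_density}
q_t(z)=t^{-\frac d\alpha}q_1(t^{-\frac1\alpha}z),\qquad c^{-1}(1+|z|)^{-d-\alpha}\le q_1(z)\le c(1+|z|)^{-d-\alpha}.
\end{equation}
By subordination, $q_1$ is a mixture of the Gaussian densities $(4\pi r)^{-d/2}e^{-|z|^2/4r}$. Differentiating them, as in \cite{BoJa}, gives $\nabla q_1(z)=-2\pi z\,\widetilde q_1(z,0,0)$, where $\widetilde q_1$ is a rotationally invariant $\alpha$-stable density on $\R^{d+2}$. By \eqref{stable_density} in dimensions $d$ and $d+2$, the ratio $|\nabla q_t|/q_t$ is thus bounded by a constant times $t^{-1/\alpha}$.

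Fix $n\ge1$, and let $\ZZ:=(Z^1,\dots,Z^n)$ and $\bS_t:=S_t^{\otimes n}$. By the preceding bound, $\bS_tF$ is of class $\CC^1$ for $F\in\GG$ and $t>0$, and
\begin{equation}\label{gradS}
|\nabla\bS_tF|\le c_n\,t^{-\frac1\alpha}\,\bS_t|F|,\qquad c_n=c_n(d,\alpha).
\end{equation}
We call \emph{process with drift $\theta$ on $[s,t]$} any process of the form
\[
\Y_r=\Y_s+\int_s^r\theta_\tau\,d\tau+\ZZ_r-\ZZ_s,\qquad r\in[s,t],
\]
which is adapted to a filtration for which $\ZZ$ is a L\'evy process, with $\Y_s$ integrable and $\theta$ bounded and progressively measurable.

\begin{Lem}\label{lem_linear}
Let $t\in(0,T]$, let $B:[0,t]\times(\R^d)^n\to(\R^d)^n$ be bounded and Borel, and let $F\in\GG$. There is a Borel function $u$ on $[0,t)\times(\R^d)^n$, of class $\CC^1$ and of linear growth in space, with the following properties for every $s\in[0,t)$.
\begin{itemize}
\item For a constant $C_n=C_n(d,\alpha,\|B\|_\infty,T)$, non-decreasing in $\|B\|_\infty$ and in $T$,
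\begin{equation}\label{linear_gradient}
|\nabla u_s|\le C_n(t-s)^{-\frac1\alpha}\bS_{t-s}|F|.
\end{equation}
\item For every process $\Y$ with drift $\theta$ on $[s,t]$,
\begin{equation}\label{linear_identity}
\E F(\Y_t)=\E u_s(\Y_s)+\int_s^t\E\big[(\theta_r-B_r(\Y_r))\cdot\nabla u_r(\Y_r)\big]\,dr.
\end{equation}
\end{itemize}
\end{Lem}

\begin{proof}
\textbf{Proof of \eqref{linear_gradient}.} Let $\kappa:=1-\frac1\alpha>0$, and define
\[
V^0_s:=\nabla\bS_{t-s}F,\qquad V^{k+1}_s:=\int_s^t\nabla\bS_{r-s}(B_r\cdot V^k_r)\,dr.
\]
By induction, using \eqref{gradS}, the identity $\bS_{r-s}\bS_{t-r}=\bS_{t-s}$ and the Beta integral, we have
\[
|V^k_s|\le\frac{(c_n\Gamma(\kappa))^{k+1}\|B\|_\infty^k}{\Gamma((k+1)\kappa)}\,(t-s)^{(k+1)\kappa-1}\,\bS_{t-s}|F|.
\]
Hence $V:=\sum_{k\ge0}V^k$ converges and is bounded by the right-hand side of \eqref{linear_gradient}. Set
\[
u_s:=\bS_{t-s}F+\int_s^t\bS_{r-s}(B_r\cdot V_r)\,dr.
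\]
Since $(r-s)^{-1/\alpha}(t-r)^{-1/\alpha}$ is integrable on $(s,t)$, the bound \eqref{gradS} allows us to differentiate under the integral. Thus $u_s$ is of class $\CC^1$ and
\begin{equation}\label{mild_gradient}
\nabla u_s=\nabla\bS_{t-s}F+\int_s^t\nabla\bS_{r-s}(B_r\cdot V_r)\,dr=V_s.
\end{equation}

\noindent\textbf{Proof of \eqref{linear_identity}.} For $r\in(s,t]$ and $G\in\GG$, we have
\begin{equation}\label{free}
\E G(\Y_r)=\E\,\bS_{r-s}G(\Y_s)+\int_s^r\E\big[\theta_\tau\cdot\nabla\bS_{r-\tau}G(\Y_\tau)\big]\,d\tau.
\end{equation}
When $G$ is smooth and compactly supported, this is It\^o's formula for $\tau\mapsto\bS_{r-\tau}G(\Y_\tau)$. By \eqref{gradS}, each side is the integral of $G$ against a finite signed measure with a finite first moment. These two measures must then coincide, so \eqref{free} holds for all $G\in\GG$.

Write \eqref{free} for $G=B_r\cdot V_r$ and integrate over $r\in(s,t)$. Then add \eqref{free} for $G=F$ and $r=t$. Fubini's theorem applies, since $(r-\tau)^{-1/\alpha}(t-r)^{-1/\alpha}$ is integrable on $\{s<\tau<r<t\}$. With \eqref{mild_gradient}, it gives
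\[
\E F(\Y_t)+\int_s^t\E\big[(B_r\cdot V_r)(\Y_r)\big]\,dr=\E u_s(\Y_s)+\int_s^t\E\big[\theta_\tau\cdot V_\tau(\Y_\tau)\big]\,d\tau.
\]
This is \eqref{linear_identity}, because $V=\nabla u$.
\end{proof}

\end{document}
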